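\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\hdim}{dim_H}

\title[An elementary proof for $(\alpha,2\alpha)$-Furstenberg sets]
{An elementary proof of the improved bound for $(\alpha,2\alpha)$-Furstenberg sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 28A78, 28A80}
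\keywords{Furstenberg sets, Hausdorff dimension, entropy, dependent random choice}

\begin{document}

\begin{abstract}
H\'era, Shmerkin and Yavicoli proved that, for $0<\alpha<1$, the Hausdorff dimension of a planar $(\alpha,2\alpha)$-Furstenberg set exceeds $2\alpha$ by a positive amount depending only on $\alpha$. We give a short proof from first principles. It quotes no projection or sum-product theorem, and uses neither the Balog--Szemer\'edi--Gowers theorem nor the Pl\"unnecke--Ruzsa inequalities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A set $E\subset\R^2$ is called an \emph{$(\alpha,\beta)$-Furstenberg set} if there is a family $\Omega$ of lines such that
\[
\hdim(\Omega)\ge\beta\qquad\text{and}\qquad \hdim(E\cap\omega)\ge\alpha\quad\text{for every }\omega\in\Omega.
\]
Here $\hdim$ is Hausdorff dimension, in the plane or in the manifold of lines. The question of how small $\hdim(E)$ can be goes back to T.~Wolff \cite{Wolff}, who considered one line in each direction, and to U.~Molter and E.~Rela \cite{MR}, who allowed fractal sets of directions.

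When $\beta=2\alpha$, double counting gives $\hdim(E)\ge2\alpha$. For Wolff's sets with $\alpha=1/2$, N.~Katz and T.~Tao \cite{KT01} reduced the problem of beating this bound to a discretized sum-product estimate, which J.~Bourgain \cite{B03} then proved. K.~H\'era, P.~Shmerkin and A.~Yavicoli \cite{HSY} obtained $\hdim(E)\ge 2\alpha+c(\alpha)$ for all $(\alpha,2\alpha)$-Furstenberg sets, with $c$ positive and continuous. D.~Di Benedetto and J.~Zahl \cite{DZ} found an explicit $c(\alpha)$, using the sum-product argument of L.~Guth, Katz and Zahl \cite{GKZ}. The sharp bound is now known for all $\alpha,\beta$, by work of T.~Orponen and Shmerkin \cite{OS1,OS2} and of K.~Ren and H.~Wang \cite{RW}, but it lies much deeper.

The simplest complete route to the theorem of \cite{HSY} that we know of has two parts. The first is the reduction in \cite{HSY} to Bourgain's projection theorem \cite{B10}. The second is the proof of that theorem by W.~O'Regan, Shmerkin and Wang \cite{OSW}, which combines an iterated expansion argument with the projection theorems of Marstrand and Kaufman, the Pl\"unnecke--Ruzsa inequalities and the Balog--Szemer\'edi--Gowers theorem. The purpose of this note is to replace both parts by one short argument.

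\begin{theorem}\label{thm:main}
There is an absolute constant $c_0>0$ such that, for every $\alpha\in(0,1)$, every $(\alpha,2\alpha)$-Furstenberg set $E\subset\R^2$ satisfies
\[
\hdim(E)\ge 2\alpha+c_0\,\alpha^7(1-\alpha)^2 .
\]
\end{theorem}

The sets $E$ and $\Omega$ need not be measurable, and the gain is continuous in $\alpha$, so this is \cite[Theorem 1.1]{HSY} at full strength. We assume only the basic properties of Hausdorff dimension and of Shannon entropy.

The main saving comes from Lemma \ref{lem:entropy}. It says that the slopes along which a random point of the plane projects with about half of its entropy are closed under ring operations. Its proof consists of three applications of submodularity, and the coordinates of the point may be dependent, so we never have to extract a Cartesian product. Dependent random choice then lets us apply the lemma to \emph{every} bounded tuple from a large set of slopes. The geometric reduction is also shorter than in \cite{HSY}, since it needs only one special point, which a second moment estimate provides.

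Most of the ingredients have a history. The discretization follows \cite{HSY}, and the idea of sending a point of $E$ to infinity comes from \cite{KT01,BKT,HSY}. The triples $(a,b,b')$ in Lemma \ref{lem:entropy} are those of the sum-difference argument of Katz and Tao \cite{KT99}. Related inequalities for rational slopes were obtained by Tao \cite{Tao} and E.~Li \cite{Li}, by reduction to independent variables or product sets, and A.~M\'ath\'e and O'Regan \cite{MO} used submodularity in the discretized sum-product problem. Lemma \ref{lem:expansion} is a version of the dense-or-gap argument of \cite{GKZ}, including its treatment of small denominators. Lemmas \ref{lem:frostman} and \ref{lem:drc} are standard, and the final double count is R.~Kaufman's \cite{Kaufman}.

\section{Definitions and main tools}

\subsection{Notation}

Fix $\alpha\in(0,1)$. The letter $\e$ denotes a small positive number, and $\delta$ is a negative power of $2$, always small enough in terms of $\alpha$ and $\e$. Constants in $O(\cdot)$ are absolute. We write
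\[
A\lesssim_\e B\quad\text{if}\quad A\le\delta^{-C\e}B\ \text{ for an absolute constant }C,
\]
and use $\gtrsim_\e$, $\approx_\e$ accordingly. This notation absorbs constant factors and powers of $\log(1/\delta)$. Within a proof we may name the subscript once and then omit it.

For $x\in\R^n$, let $[x]$ be the result of rounding each coordinate down to $\delta\Z$. For a set $A$, let $[A]=\{[x]:x\in A\}$ and $\cN_\delta(A)=|[A]|$, where $|\cdot|$ is cardinality. All random variables take finitely many values. We put $R=10^7$.

\subsection{Discretized sets}

\begin{definition}
Let $n\in\{1,2\}$ and $0<\beta\le 2$. A finite set $A\subset\R^n$ is a \emph{$(\delta,\beta,\e)$-set} if $A\subset B(0,\delta^{-\e})$, $|A|\ge\delta^{-\beta+\e}$, and
\[
|A\cap B(x,r)|\le\delta^{-\e}(r/\delta)^\beta\qquad(x\in\R^n,\ r\ge\delta).
\]
\end{definition}

Such a set has $\approx_\e\delta^{-\beta}$ points, and a uniformly chosen one lies in a given ball of radius $r\ge\delta$ with probability at most $\delta^{-2\e}r^\beta$. We obtain a $(\delta,\beta,O(\e))$-set if we pass to a subset of relative size $\gtrsim_\e1$, or apply a map $f$ with $|f|\lesssim_\e1$ and $|f(x)-f(y)|\gtrsim_\e|x-y|$.

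Let $\cH^\beta_\infty(A)$ be the infimum of $\sum r_i^\beta$ over all covers of $A$ by dyadic cubes of sides $r_i$. It is countably subadditive on arbitrary sets, and positive if $\hdim(A)>\beta$. We include the proof of the following discrete Frostman lemma; compare \cite[Proposition A.1]{FO}.

\begin{lemma}\label{lem:frostman}
For any $A\subset[0,1)^n$ there is $A'\subset[A]$ with $|A'|\ge\frac12\cH^\beta_\infty(A)\delta^{-\beta}$ that has at most $(r/\delta)^\beta$ points in each dyadic cube of side $r\in[\delta,1]$.
\end{lemma}
\begin{proof}
Take $A'\subset[A]$ maximal subject to the upper bounds. Then each point of $A$ lies in a dyadic cube, of some side $r\in[\delta,1]$, that contains $\lfloor(r/\delta)^\beta\rfloor\ge\frac12(r/\delta)^\beta$ points of $A'$. The maximal such cubes are disjoint and cover $A$, so $\cH^\beta_\infty(A)\le2\delta^\beta|A'|$.
\end{proof}

\subsection{The space of lines}

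We identify a non-vertical line with the function $\ell(x)=ax+b$ whose graph it is, and with the point $(a,b)\in\R^2$. Put
\[
d(\ell,\ell')=\min\{1,\max\{\delta,|\ell-\ell'|\}\}.
\]

\begin{lemma}\label{lem:lines}
\textup{(a)} For $r\ge\delta$, the set $\{x\in[-R,R]:|\ell(x)-\ell'(x)|\le r\}$ lies in an interval of length $4Rr/d(\ell,\ell')$.

\textup{(b)} If $\ell,\ell'$ are independent and uniform in a $(\delta,2\alpha,\e)$-set, then $\EE\, d(\ell,\ell')^{-2\alpha}\lesssim_\e1$.
\end{lemma}
\begin{proof}
Part (a) is trivial if $|\ell-\ell'|\le\delta$. Otherwise write $\ell-\ell'=(a,b)$, and note that any two points $x,x'$ of the set satisfy $|a||x-x'|\le2r$ and $|b||x-x'|\le2Rr$. In (b), each of the $O(\log(1/\delta))$ dyadic ranges of $d$ contributes $\lesssim_\e1$.
\end{proof}

\subsection{Main tools}

For a random vector $U$, let $H(U)$ be the Shannon entropy of $[U]$, with natural logarithms. If $U$ takes values in $A\subset\R$ and $U'$ is an independent copy, Jensen's inequality gives
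\begin{equation}\label{eq:collision}
\PP(|U-U'|\le\delta)\ \ge\ e^{-H(U)}\ \ge\ 1/\cN_\delta(A).
\end{equation}
Say that $U$ \emph{determines} $W$ if $W=TU+O(\delta)$ for a fixed linear map $T$ of norm $O(1)$. Then $[U]$ leaves $O(1)$ possibilities for $[W]$, so $H(W)\le H(U,W)\le H(U)+O(1)$. By submodularity, $H(W)+H(U,V,W)\le H(U,W)+H(V,W)$. Hence, if each of $U$ and $V$ determines $W$,
\begin{equation}\label{eq:submod}
H(W)\le H(U)+H(V)-H(U,V)+O(1).
\end{equation}

\begin{lemma}\label{lem:entropy}
Let $(a,b)$ be a random point of $\R^2$, let $h=\frac12H(a,b)$, and fix $x,y,z\in[-R,R]$. Suppose that $H(a)\le h+D$, and that $H(at+b)\le h+D$ for $t\in\{0,1,x,y,z\}$. Then
\[
H\big(a(z-xy)+b\big)\le h+13D+O(1).
\]
\end{lemma}
\begin{proof}
Let $(a',b')$ be a conditionally independent copy of $(a,b)$ given $[a]$. Since $|a-a'|\le\delta$, we have $H(at+b')\le h+D+O(1)$ for the same values of $t$. Moreover,
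\[
H(a,b,b')=2H(a,b)-H(a)\ge3h-D.
\]
In each row of the following table, each of $U$ and $V$ determines $W$, and $(U,V)$ determines $(a,b,b')$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l}
U&V&W\\ \hline
(b,\ b')&(ax+b,\ a+b')& f:=b-xb'=(ax+b)-x(a+b')\\
(a,\ f)&(az+b,\ ay+b')& g:=a(z-xy)+f=(az+b)-x(ay+b')\\
(a,\ b)&(g,\ b')& a(z-xy)+b=g+xb'
\end{array}
\]
By \eqref{eq:submod} and subadditivity, $H(W)$ is at most the sum of the entropies of the four entries of $U$ and $V$, minus $3h-D$, plus $O(1)$. Up to $O(1)$, the rows therefore give in turn the bounds $h+5D$, $h+9D$ and $h+13D$.
\end{proof}

The second tool says that the operation $z-xy$ spreads out a discretized set. For $\{0,1\}\subset X\subset[0,1]$, define
\[
X_0=X,\qquad X_{j+1}=\{z-xy:\ x,y,z\in X_j\}.
\]
These sets increase with $j$, and $X_5\subset[-R,R]$.

\begin{lemma}\label{lem:expansion}
Let $X\subset[0,1]$ be a $(\delta,\alpha,\e)$-set containing $0$ and $1$, and put $\sigma=\alpha^2(1-\alpha)/4$. There is a random variable $\zeta$ with values in $X_5$ such that, for every $M\ge1$ and every interval $I$ of length $M\delta$,
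\[
\PP(\zeta\in I)\lesssim_\e\delta^{\alpha+\sigma}M^{2\alpha}.
\]
\end{lemma}
\begin{proof}
We write $\lesssim$ for $\lesssim_\e$. Let $\rho=\delta^{(1-\alpha)/4}$ and $w=\delta\rho^{-3}=\delta^\alpha\rho$. Take $x_1,\dots,x_4$ independent and uniform in $X$, and consider the measure
\[
\nu(I)=\PP\Big(|x_3-x_4|\ge\rho\ \text{ and }\ \frac{x_1-x_2}{x_3-x_4}\in I\Big).
\]
Its atoms in $[0,1]$ form a finite set $\Xi$ containing $0$ and $1$. We claim that some average $t$ of two (possibly equal) points of $\Xi$ satisfies
\begin{equation}\label{eq:light}
\nu([t-w,t+w])\le4w.
\end{equation}
Indeed, by Fubini there is $t_0\in[0,1]$ with $\nu([t_0-2w,t_0+2w])\le4w$. If a point of $\Xi$ is within $w$ of $t_0$, let $t$ be that point. If not, $t_0$ lies between two consecutive points of $\Xi$ that are more than $2w$ apart. Let $t$ be their midpoint; then the left side of \eqref{eq:light} is zero.

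Write $t=\frac12(u_1/v_1+u_2/v_2)$ with $u_i,v_i\in X-X$ and $v_i\ge\rho$. Then $t=u/v$, where
\[
u=u_1v_2+u_2v_1,\qquad v=2v_1v_2\in[2\rho^2,2].
\]
Since $X-X$ is a symmetric subset of $X_1$, a product of two of its elements lies in $X_2$, and a sum of two such products lies in $X_3$. Thus $u,v\in X_3$, and the set $Y=vX+uX$ satisfies $Y\subset[0,2v]$ and $X-Y\subset X_5$.

Suppose that $vx_1+ux_4$ and $vx_2+ux_3$ are within $\delta$ of each other, that is,
\[
|x_1-x_2-t(x_3-x_4)|\le\delta/v.
\]
As $\delta/(v\rho)\le w$, the probability that this happens with $|x_3-x_4|\ge\rho$ is at most $4w$, by \eqref{eq:light}. The probability that it happens with $|x_3-x_4|<\rho$ is $\lesssim\rho^\alpha(\delta/v)^\alpha$, by non-concentration of $x_3$ and then of $x_1$. Since $w\le(\rho\delta)^\alpha$ and $v\le 2$, \eqref{eq:collision} yields
\[
1/\cN_\delta(Y)\lesssim(\rho\delta/v)^\alpha.
\]

Keep one point of $Y$ in each dyadic $\delta$-interval that meets $Y$, and let $y$ be uniform among these points. Let $x$ be uniform in $X$ and independent of $y$, and set $\zeta=x-y$. For $\zeta$ to fall in a given interval of length $\delta$, the point $x$ must fall in a fixed interval of length $2v+\delta\le3v$, and then $y$ has at most two possible values. The probability of this is $\lesssim v^\alpha/\cN_\delta(Y)\lesssim(\rho\delta)^\alpha$. So if $I$ has length $M\delta$,
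\[
\PP(\zeta\in I)\lesssim M\rho^\alpha\delta^\alpha\qquad\text{and}\qquad\PP(\zeta\in I)\lesssim M^\alpha\delta^\alpha,
\]
where the second bound follows by conditioning on $y$. The geometric mean of these bounds, with weights $\alpha$ and $1-\alpha$, is at most $M^{2\alpha}\rho^{\alpha^2}\delta^\alpha=M^{2\alpha}\delta^{\alpha+\sigma}$.
\end{proof}

The last tool is dependent random choice; see \cite[Lemma 2.1]{FS}.

\begin{lemma}\label{lem:drc}
Let $S,L$ be nonempty finite sets, let $k,m\ge1$ be integers, and let $S_\ell\subset S$ satisfy $|S_\ell|\ge p|S|$ for each $\ell\in L$, where $p>0$. Then one of the sets $S_\ell$ has a subset $S'$ with $|S'|\ge p^m|S|-1$ such that
\[
|\{\ell\in L:\ s_1,\dots,s_k\in S_\ell\}|\ge|S|^{-k/m}|L|\qquad\text{for all }s_1,\dots,s_k\in S'.
\]
\end{lemma}
\begin{proof}
Call a tuple in $S^k$ bad if the displayed inequality fails for it. Intersect the sets $S_\ell$ for $m$ independent uniform choices of $\ell$. By convexity, the expected size of the intersection is $\sum_s\PP(s\in S_\ell)^m\ge p^m|S|$. A given bad tuple lies in the intersection with probability less than $|S|^{-k}$, so the expected number that do is at most $1$. Deleting one entry of each such tuple leaves a set with no bad tuples and with expected size at least $p^m|S|-1$.
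\end{proof}

\section{Discretization and initial reductions}

\begin{definition}
A \emph{$(\delta,\e)$-configuration} consists of a $(\delta,2\alpha,\e)$-set $L$ of lines and, for each $\ell\in L$, a $(\delta,\alpha,\e)$-set $S_\ell\subset[0,1]$.
\begin{itemize}
\item It is \emph{small} if $L\subset(\delta\Z\cap[0,1])^2$, each $S_\ell$ lies in $\delta\Z$, and the union $P$ of the sets $P_\ell=\{(x,[\ell(x)]):x\in S_\ell\}$ satisfies $|P|\le\delta^{-2\alpha-\e}$.
\item It is \emph{fibred} if $S=\bigcup_\ell S_\ell$ satisfies $|S|\le\delta^{-\alpha-\e}$ and, for each $s\in S$, the fibre $A_s=\{\ell(s):\ell\in L,\ s\in S_\ell\}$ satisfies $\cN_\delta(A_s)\le\delta^{-\alpha-\e}$.
\end{itemize}
\end{definition}

We pass from a Furstenberg set of low dimension to a small configuration, and from there to a fibred one.

\begin{lemma}\label{lem:discretize}
Let $0<\e<\alpha$. If an $(\alpha,2\alpha)$-Furstenberg set $E$ has $\hdim(E)<2\alpha+\e/2$, then small $(\delta,\e)$-configurations exist for arbitrarily small $\delta$.
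\end{lemma}
\begin{proof}
Put $\alpha'=\alpha-\e/2$ and $\beta'=2\alpha-\e/2$. For $A\subset\R^2$ write $A^\omega=\{x:(x,\omega(x))\in A\}$. By countable stability of dimension, after passing to subsets and changing coordinates affinely, we may assume that $\Omega\subset[0,1)^2$ and $E\subset[0,1)\times\R$, with $\hdim(\Omega)>\beta'$ and $\hdim(E^\omega)>\alpha'$ for $\omega\in\Omega$. By subadditivity, after shrinking $\Omega$ again, there is $\kappa>0$ such that $\cH^{\beta'}_\infty(\Omega)>\kappa$ and $\cH^{\alpha'}_\infty(E^\omega)>\kappa$ for all $\omega\in\Omega$.

Take any large $j_0$, so that in particular $\sum_{j\ge j_0}j^{-2}<\kappa$. Cover $E$ by dyadic squares of sides $r_i\le2^{-j_0}$ with $\sum r_i^{2\alpha+\e/2}\le1$, and let $E_j$ be the union of those of side $2^{-j}$. By subadditivity, the sets
\[
\Omega_j=\{\omega\in\Omega:\cH^{\alpha'}_\infty(E_j^\omega)\ge j^{-2}\},\qquad j\ge j_0,
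\]
cover $\Omega$, and so one of them has $\cH^{\beta'}_\infty(\Omega_j)\ge j^{-2}$. Fix this $j$ and let $\delta=2^{-j}$.

Apply Lemma \ref{lem:frostman} to $\Omega_j$, with exponent $\beta'$, to get $L$. For each $\ell\in L$ pick $\omega\in\Omega_j$ with $[\omega]=\ell$, and apply the lemma to $E_j^\omega$, with exponent $\alpha'$, to get $S_\ell$. For large $j_0$ this is a $(\delta,\e)$-configuration. The points of $P$ are grid points within $O(\delta)$ of $E_j$, which consists of at most $\delta^{-2\alpha-\e/2}$ squares. Hence the configuration is small.
\end{proof}

\begin{lemma}\label{lem:fibred}
Let $\e/\alpha$ be less than a suitable absolute constant. If there is a small $(\delta,\e)$-configuration, then there is a fibred $(\delta,O(\e/\alpha))$-configuration.
\end{lemma}
\begin{proof}
\emph{Step 1: two lines often share a point.}
Take $\ell,\ell'$ independent and uniform in $L$, and let $N=|P_\ell\cap P_{\ell'}|$. By Cauchy--Schwarz,
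\[
\EE N=\sum_{p\in P}\PP(p\in P_\ell)^2\ge\frac{(\EE|P_\ell|)^2}{|P|}\ge\delta^{3\e}.
\]
Lemma \ref{lem:lines}(a) gives $N\lesssim_\e d(\ell,\ell')^{-\alpha}$, so $\EE N^2\lesssim_\e1$ by Lemma \ref{lem:lines}(b). Therefore
\[
\PP(N>0)\ge(\EE N)^2/\EE N^2\gtrsim_\e1.
\]

\emph{Step 2: choice of a point.}
Now also choose $q=(q_1,q_2)$ uniformly in $P_{\ell'}$. Let $r=\delta^{C\e/\alpha}$, where $C$ is a large absolute constant; by the hypothesis on $\e/\alpha$ we may assume $r^2\ge4\delta$. If $|\ell(q_1)-q_2|<r^2$, then $|\ell(q_1)-\ell'(q_1)|\le2r^2$. In that case either $|\ell-\ell'|\le r$ or, by Lemma \ref{lem:lines}(a), $q_1$ lies in an interval of length $O(r)$ depending only on $\ell,\ell'$. This has probability $\lesssim_\e r^\alpha$, hence at most $\frac12\PP(N>0)$ if $C$ is large enough.

From here on $\lesssim$ means $\lesssim_{\e/\alpha}$, so that $r\approx1$. Each outcome $(\ell,\ell',q)$ has probability $\lesssim\delta^{5\alpha}$, so there are $\gtrsim\delta^{-5\alpha}$ triples with
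\begin{equation}\label{eq:triples}
q\in P_{\ell'},\qquad P_\ell\cap P_{\ell'}\ne\varnothing,\qquad|\ell(q_1)-q_2|\ge r^2.
\end{equation}
Let $L_q=\{\ell'\in L:q\in P_{\ell'}\}$. Since
\[
\sum_{q\in P}(|L_q|+\delta^{-\alpha})=\sum_{\ell\in L}|P_\ell|+\delta^{-\alpha}|P|\lesssim\delta^{-3\alpha},
\]
we can fix a point $q$ that occurs in $\gtrsim\delta^{-2\alpha}(|L_q|+\delta^{-\alpha})$ of the triples \eqref{eq:triples}.

The lines in $L_q$ have distinct slopes, because their intercepts lie in $\delta\Z$. Let $T\subset\delta\Z\cap[0,1]$ be the set of these slopes, and let $\ell_s\in L_q$ be the line of slope $s$. Translate the whole configuration so that $q=0$. Now $S_\ell\subset[-1,1]$, each $\ell=(a,b)\in L$ has $0\le a\le1$ and $|b|\le2$, and $|\ell_s(x)-sx|\le\delta$. For the lines $\ell$ with $|b|\ge r^2$, put $T_\ell=\{s\in T:P_\ell\cap P_{\ell_s}\ne\varnothing\}$. Summing over these lines, the choice of $q$ says that
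\begin{equation}\label{eq:sumT}
\sum_\ell|T_\ell|\gtrsim\delta^{-2\alpha}(|T|+\delta^{-\alpha}).
\end{equation}

\emph{Step 3: sending the point to infinity.}
The map $(x,y)\mapsto(y/x,1/x)$ takes $\ell=(a,b)$ to the line $\ell^*(s)=(s-a)/b$. If $s\in T_\ell$, there is $x\in S_\ell\cap S_{\ell_s}$ with $|(s-a)x-b|\le2\delta$. This forces $|x|\ge r^2/2$. Dividing by $x$ and by $bx$, we get
\begin{equation}\label{eq:two}
|s-(a+b/x)|\lesssim\delta\qquad\text{and}\qquad|\ell^*(s)-1/x|\lesssim\delta.
\end{equation}

By the first inequality, the set $T_\ell\subset\delta\Z$ lies within $\lesssim\delta$ of the image of $S_\ell\setminus\{0\}$ under $x\mapsto a+b/x$. This map multiplies distances in $[-1,1]\setminus\{0\}$ by at least $r^2$. Hence $T_\ell$ has $\lesssim(\tau/\delta)^\alpha$ points in any ball of radius $\tau\ge\delta$, and in particular $|T_\ell|\lesssim\delta^{-\alpha}$. As $|L|\lesssim\delta^{-2\alpha}$, it follows from \eqref{eq:sumT} that $|T|\lesssim\delta^{-\alpha}$, and also that $\gtrsim\delta^{-2\alpha}$ lines $\ell$ have $|T_\ell|\gtrsim\delta^{-\alpha}$.

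The new configuration consists of the images $\ell^*=(1/b,-a/b)$ of these lines, with the set $T_\ell$ attached to $\ell^*$. The map $\ell\mapsto\ell^*$ takes values in the region $\{(A,B):|A|\ge\frac12,\ |A|,|B|\le r^{-2}\}$, where its inverse $(A,B)\mapsto(-B/A,1/A)$ has Lipschitz constant $\lesssim1$. So the new lines form a $(\delta,2\alpha,O(\e/\alpha))$-set. Finally, by the second inequality in \eqref{eq:two}, the fibre over $s$ lies within $\lesssim\delta$ of $\{1/x:x\in S_{\ell_s}\setminus\{0\}\}$, a set of $\lesssim\delta^{-\alpha}$ points. Thus the configuration is fibred.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}

\subsection{Strategy}

It remains to prove the following statement, which in essence is a special case of Bourgain's projection theorem.

\begin{prop}\label{prop:main}
There is an absolute constant $c_1>0$ such that, if $0<\e\le c_1\alpha^6(1-\alpha)^2$ and $\delta$ is small enough, no $(\delta,\e)$-configuration is fibred.
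\end{prop}

In a fibred configuration, two random lines agree up to $\delta$ at a typical point of $S$ with probability at least about $\delta^\alpha$. Using Lemmas \ref{lem:drc} and \ref{lem:entropy}, we find a large part $X$ of $S$ such that, in suitable coordinates, the same is true at every point of $X_5$. But two lines can agree only on a short interval, and the random point $\zeta\in X_5$ of Lemma \ref{lem:expansion} falls in that interval too rarely.

\subsection{Setup}

Suppose that $L$, $(S_\ell)_{\ell\in L}$ is a fibred $(\delta,\e)$-configuration, with $\e$ as in the proposition. Put $\eta=\sqrt\e/\alpha$, so that
\begin{equation}\label{eq:eta}
\eta\le4\sqrt{c_1}\,\sigma,\qquad\text{where }\sigma=\alpha^2(1-\alpha)/4.
\end{equation}
For the rest of the paper, $\lesssim$ means $\lesssim_\eta$.

Apply Lemma \ref{lem:drc} with $p=\delta^{2\e}$, $m=\lceil\e^{-1/2}\rceil$ and $k=3^5+3$. The resulting set $S'$ lies in some $S_\ell$ and has at least $\delta^{-\alpha+5\sqrt\e}-1$ points, so it is a $(\delta,\alpha,6\sqrt\e)$-set. Since $|S|^{-k/m}\ge\delta^{2k\sqrt\e}$,
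\begin{equation}\label{eq:common}
|\{\ell\in L:F\subset S_\ell\}|\gtrsim|L|\qquad\text{whenever }F\subset S',\ |F|\le k.
\end{equation}

\subsection{Projective normalization}

Let $s_0,s_1,s_2$ be the minimum, a median element and the maximum of $S'$. Each of $[s_0,s_1]$ and $[s_1,s_2]$ contains at least half of $S'$, so by non-concentration both have length at least $\delta^{13\eta}$. We move the three points to $0,1,\infty$ by setting
\[
\lambda=\frac{s_1-s_0}{s_2-s_1},\qquad\psi(s)=\frac{s-s_0}{\lambda(s_2-s)},\qquad\wt\ell=\big(\lambda\ell(s_2),\ \ell(s_0)\big).
\]
As $\ell$ is an affine function,
\begin{equation}\label{eq:normalize}
\wt\ell(\psi(s))=\frac{s_2-s_0}{s_2-s}\,\ell(s)\qquad(s_0\le s\le s_1).
\end{equation}
The fraction in \eqref{eq:normalize} is $\approx1$, and so is $\lambda$. The map $\psi$ takes $[s_0,s_1]$ onto $[0,1]$ with derivative $\approx1$, and the linear map $\ell\mapsto\wt\ell$ and its inverse have norm $\lesssim1$. It follows that
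\[
X=\psi(S'\cap[s_0,s_1])
\]
is a $(\delta,\alpha,O(\eta))$-set containing $0$ and $1$, and that $\wt L=\{\wt\ell:\ell\in L\}$ is a $(\delta,2\alpha,O(\eta))$-set.

\subsection{Counting collisions}

Let $\ell_1,\ell_2$ be independent and uniform in $\wt L$.

\begin{lemma}\label{lem:many}
For every $z\in X_5$ we have $\PP(|\ell_1(z)-\ell_2(z)|\le\delta)\gtrsim\delta^\alpha$.
\end{lemma}
\begin{proof}
The number $z$ is built from at most $3^5$ elements of $X$. Hence $z\in Z_5$ for some set $Z$ with $\{0,1\}\subset Z\subset X$ and $|Z|\le3^5+2$. By \eqref{eq:common}, the set
\[
L'=\{\wt\ell:\ \ell\in L,\ \psi^{-1}(Z)\cup\{s_2\}\subset S_\ell\}
\]
has $|L'|\gtrsim|\wt L|$. Let $(a,b)$ be uniform in $L'$. A $\delta$-square contains $\lesssim1$ points of $L'$, so
\[
h:=\tfrac12H(a,b)\ge(\alpha-O(\eta))\log(1/\delta).
\]
On the other hand, $a$ takes values in $\lambda A_{s_2}$. By \eqref{eq:normalize}, for $t=\psi(s)\in Z$ the variable $at+b$ takes values in a dilate of $A_s$ by a factor $\approx1$. Define $D$ so that $h+D$ is the largest of the entropies $H(a)$ and $H(at+b)$, $t\in Z$. Then $D\ge0$ because $2h\le H(a)+H(b)$, and the bound on the fibres gives
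\[
h+D\le(\alpha+O(\eta))\log(1/\delta).
\]
In particular $D=O(\eta)\log(1/\delta)$. Applying Lemma \ref{lem:entropy} to the elements of $Z_1,\dots,Z_5$ in turn, we get
\[
H(az+b)\le h+13^5D+O(1)\le(\alpha+O(\eta))\log(1/\delta).
\]
With probability $\gtrsim1$, both $\ell_1$ and $\ell_2$ lie in $L'$. Conditionally on this event, $\ell_1(z)$ and $\ell_2(z)$ are independent copies of $az+b$, and \eqref{eq:collision} gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $\zeta\in X_5$ be given by Lemma \ref{lem:expansion}, and take it independent of $\ell_1,\ell_2$. Then
\[
\delta^\alpha\ \lesssim\ \PP\big(|\ell_1(\zeta)-\ell_2(\zeta)|\le\delta\big)\ \lesssim\ \delta^{\alpha+\sigma}\,\EE\,d(\ell_1,\ell_2)^{-2\alpha}\ \lesssim\ \delta^{\alpha+\sigma}.
\]
For the first inequality, condition on $\zeta$ and use Lemma \ref{lem:many}. For the second, condition on $\ell_1,\ell_2$ and use Lemmas \ref{lem:lines}(a) and \ref{lem:expansion}, with $M=4R/d(\ell_1,\ell_2)$. The third is Lemma \ref{lem:lines}(b). Thus $\sigma\le C\eta$ for an absolute constant $C$, which contradicts \eqref{eq:eta} if $c_1$ is small enough.
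\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\e=2c_0\alpha^7(1-\alpha)^2$, with $c_0$ a small absolute constant, and suppose that $\hdim(E)<2\alpha+\e/2$. By Lemmas \ref{lem:discretize} and \ref{lem:fibred}, fibred $(\delta,C\e/\alpha)$-configurations exist for arbitrarily small $\delta$, where $C$ is absolute. If $2Cc_0\le c_1$, this contradicts Proposition \ref{prop:main}.
\end{proof}

\begin{remark}
The step that distinguishes $\R$ from $\mathbb C$ is the choice of $t$ in \eqref{eq:light}: the midpoint of a long gap in a subset of the line is far from the whole set. We have aimed only at simplicity, and the gain in Theorem \ref{thm:main} is much smaller than those in \cite{DZ,RW}.
\end{remark}

\end{document}
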